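\documentclass[aps,twocolumn,groupedaddress,floatfix]{revtex4-1}
\usepackage{amssymb,amsmath}
\begin{document}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title{Fractional Bloch oscillations in higher dimensions: a sharp localization transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Bloch oscillations on a lattice of dimension $d\ge2$ whose Laplacian is raised to a fractional power $0<s<1$. We prove that a constant field $F$ produces localized modes if and only if $\sum_{q\ne0}|q|^{-2d-4s}|q\cdot F|^{-2}$ converges. The criterion does not involve the field strength, and for suitable directions it fails below a critical value of $s$. Thus fractionality, which narrows the modes of a chain, can destroy them in higher dimensions. The spreading of a single-site excitation is determined up to constant factors for all fields and times, and the growth exponents of its moments of order $p\le2$ are found in closed form. In two dimensions we identify the spectral type for every field, and show that each irrational direction has revivals at times independent of $s$. For $d\ge3$ we construct a dense set of incommensurate fields with purely absolutely continuous spectrum, for which there are no revivals.
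\end{abstract}

\maketitle

{\em Introduction}. Derivatives of non-integer order are almost as old as calculus, but they entered physics much later, as a compact description of nonlocal media. They are now used in anomalous diffusion~\cite{metzler}, in quantum mechanics based on L\'evy flights~\cite{laskin} and in optics~\cite{longhi}. On a lattice, a fractional power of the Laplacian couples every pair of sites with an amplitude that falls off algebraically~\cite{ciaurri,gebert}.

A particle on a chain responds to a constant force by oscillating, and its levels form an evenly spaced ladder of localized states~\cite{bloch,wannier}. This survives long-range hopping~\cite{stockhofe}. For the fractional chain, Molina~\cite{molina} found the modes and the propagation in closed form. He showed that the period does not depend on the fractional exponent, and observed that the modes narrow when the exponent is lowered or the field is raised. Power-law localization has since been extended to fractional chains with bounded on-site potentials and with sublinear tilts~\cite{aloisio,aloisio2} (see also Ref.~\cite{sunwang}).

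In more dimensions the direction of the field matters. With short-range hopping, the usual picture has extended states for generic rational directions and localized states for irrational ones~\cite{nakanishi,kolovsky}; see Ref.~\cite{gao} for a recent study of the angle dependence on the square lattice. With infinitely many hoppings one meets small divisors, as in the solvable kicked rotor~\cite{berry,bellissard}. The closest precedents for our results come from ergodic theory. For one frequency, which corresponds to $d=2$, Fayad and Windsor~\cite{windsor} proved a dichotomy between discrete and continuous spectrum for flows built from smooth functions with regularly decaying Fourier coefficients. With more frequencies, mixing and even Lebesgue spectrum occur for specially designed functions~\cite{yoccoz,fayad,abdedou}. Here the function is prescribed, and it has a cusp. We obtain a necessary and sufficient condition for localization in every dimension, together with the dynamics on both sides of the transition.

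{\em The model}. We begin with the standard case. For $n\in\mathbb Z^d$ and a field $F\in\mathbb R^d$, the dimensionless equations are
\be
i\frac{da_n}{dz}+(n\cdot F)a_n+\sum_{q\ne0}K(q)a_{n+q}=0,\label{model}
\ee
or $a(z)=e^{izH}a(0)$, where $z$ plays the role of time. If $K=1$ for nearest neighbors and $K=0$ otherwise, the problem separates. Whenever all $F_j\ne0$, the modes are $\prod_jJ_{m_j-n_j}(2/F_j)$, with eigenvalues $m\cdot F$.

We now replace the Laplacian $\Delta$ by $-(-\Delta)^s$, with $0<s<1$, and drop its constant diagonal, which only gives a global phase. The band becomes
\be
\lambda(k)=\sum_{q\ne0}K(q)e^{iq\cdot k}={\rm const}-\Big(\sum_{j=1}^d4\sin^2\frac{k_j}{2}\Big)^s .
\ee
It is analytic except at $k=0$. By Theorem 2.2 of Ref.~\cite{gebert}, $K(q)>0$ and $|q|^\gamma K(q)$ has a positive limit as $|q|\to\infty$, where $\gamma=d+2s$. In particular,
\be
K(q)\asymp|q|^{-\gamma}.\label{kernel}
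\ee
Here $X\asymp Y$ means $cY\le X\le CY$, and $c,C$ denote positive constants. Brackets $\langle\cdot\rangle$ and norms $\|\cdot\|_\rho$ refer to the normalized measure on the Brillouin zone. We take $d\ge2$ unless otherwise stated.

With $\tilde a(k)=\sum_na_ne^{-ik\cdot n}$, Eq.~(\ref{model}) reads $(\partial_z+F\cdot\nabla)\tilde a=i\lambda\tilde a$. Its solution is
\begin{align}
\tilde a(k,z)&=e^{iS_z(k)}\,\tilde a(k-Fz,0),\label{prop}\\
S_z(k)&=\int_0^z\lambda(k-Fy)\,dy\nonumber\\
&=\sum_{q\ne0}K(q)\,g_z(q\cdot F)\,e^{iq\cdot k},\nonumber
\end{align}
where $g_z(x)=\int_0^ze^{-ixy}dy$. Let $\Lambda_F=\{q\in\mathbb Z^d:q\cdot F=0\}$. We call $F$ incommensurate if $\Lambda_F=\{0\}$, and commensurate otherwise.

{\em Fractional effects}. For $0\le p\le2$ define
\be
\Sigma_p=\sum_{q\ne0}\frac{|q|^{p-2\gamma}}{|q\cdot F|^2},
\ee
which is infinite for commensurate fields. If $\Sigma_0<\infty$, the real function
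\be
\Phi(k)=\sum_{q\ne0}\frac{K(q)}{q\cdot F}\sin(q\cdot k)
\ee
is square integrable, and $S_z(k)=\Phi(k)-\Phi(k-Fz)$. Equation (\ref{prop}) then shows that
\be
u^m_n=\big\langle e^{ik\cdot(n-m)+i\Phi(k)}\big\rangle,\qquad m\in\mathbb Z^d,\label{modes}
\ee
are eigenmodes with eigenvalues $m\cdot F$. They form an orthonormal basis because $|e^{i\Phi}|=1$. For $d=1$ and $F\neq0$ the series always converges, and we recover the modes of Ref.~\cite{molina}, up to the sign of $\Phi$.

The divergence of $\Sigma_0$ does not by itself exclude eigenmodes, since the phase of a mode need not be square integrable. Our main result is that there are none:
\be
\begin{aligned}
\Sigma_0<\infty&\ \Longrightarrow\ \text{the modes (\ref{modes}) are complete},\\
\Sigma_0=\infty&\ \Longrightarrow\ H\text{ has no eigenvalue}.
\end{aligned}\label{criterion}
\ee
The second line is proved below, first for incommensurate and then for commensurate fields. Let us first see what it implies.

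Let $\omega$ be the supremum of the $\nu$ for which $|q\cdot F|\le|q|^{-\nu}$ has infinitely many solutions. Dirichlet's theorem gives $\omega\ge d-1$, with equality for almost every direction. Introduce the shells $B_j=\{2^j\le|q|<2^{j+1}\}$, $j\geq0$, and let $\psi_j$ be the minimum of $|q\cdot F|$ over $0<|q|\le2^{j+2}$. On $B_j$ the numbers $q\cdot F$ are at least $\psi_j$ away from zero and from each other. This gives the classical bound~\cite{russmann}
\be
\sum_{q\in B_j}|q\cdot F|^{-2}\le C\psi_j^{-2}.\label{russ}
\ee
Hence $\Sigma_p<\infty$ if $\omega<\gamma-p/2$. If $\omega>\gamma-p/2$, the terms of $\Sigma_p$ are unbounded. A direction with $d<\omega<d+2$ therefore has a transition at
\be
s_c=(\omega-d)/2,
\ee
with a complete set of modes for $s>s_c$ and none for $s<s_c$, however strong the field. For $\nu>d-1$, the directions with infinitely many solutions of $|q\cdot F|\le|q|^{-\nu}$ have Hausdorff dimension $d-2+d/(\nu+1)$~\cite{bovey}. Letting $\nu\to\gamma$ from both sides, the directions without modes form a null set of dimension $d-2+d/(d+1+2s)$, which grows as $s$ decreases.

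For $d=2$ the criterion is explicit even at the threshold. By symmetry take $F=F_1(1,\alpha)$, with $F_1>0$ and $\alpha\in(0,1)$ irrational. The convergents $P_j/Q_j$ of $\alpha$ satisfy~\cite{khinchin}
\be
\begin{gathered}
\frac1{2Q_{j+1}}<|Q_j\alpha-P_j|<\frac1{Q_{j+1}},\\
|q_1+q_2\alpha|\ge|Q_j\alpha-P_j|\quad\text{if }0<|q_2|<Q_{j+1}.
\end{gathered}\label{cf}
\ee
The vector $(-P_j,Q_j)$ contributes at least $cQ_{j+1}^2Q_j^{-2\gamma}$ to $\Sigma_0$. By Eq.~(\ref{russ}), the shells $B_i$ with $Q_j\le2^{i+2}<Q_{j+1}$ together contribute at most $CQ_{j+1}^2Q_j^{-2\gamma}$. Thus
\be
\Sigma_0<\infty\iff\sum_j\frac{Q_{j+1}^2}{Q_j^{4+4s}}<\infty.\label{cf2}
\ee
For example, the slope $\alpha=[0;1,1,4,81,\dots]$ defined by $Q_{j+1}=Q_j^3+Q_{j-1}$ has localized modes exactly when $s>1/2$.

{\em Fractional dynamics}. Take $a_n(0)=\delta_{n0}$, so that $\tilde a=e^{iS_z}$. We measure how much of the excitation has reached a distance $L$ by
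\be
\Pi(z,L)=\sum_n\min(1,|n|/L)^2\,|a_n(z)|^2 .
\ee
An overline will denote the average over $0\le z\le Z$. Put
\be
\begin{gathered}
t_q=\min(Z,|q\cdot F|^{-1}),\\
A_q=|q|^{-\gamma}\,t_q\min(1,|q|/L),
\end{gathered}
\ee
and $V(Z,L)=\sum_{q\ne0}A_q^2$. We will show that, for all $F$ and all $Z,L>0$,
\be
\overline\Pi\ \asymp\ \max_{0\le z\le Z}\Pi\ \asymp\ \min\{1,V(Z,L)\},\label{law}
\ee
with constants that depend only on $d$ and $s$.

Let $D(k)=S_z(k+h)-S_z(k)$. Parseval's identity gives
\be
\sum_n(1-\cos n\cdot h)|a_n(z)|^2=\langle1-\cos D\rangle.\label{parseval}
\ee
Average over the ball $|h|\le1/L$. The average of $1-\cos n\cdot h$ is $\asymp\min(1,|n|/L)^2$, so the left side becomes $\asymp\Pi$. The Fourier coefficients of $D$ are $K(q)g_z(q\cdot F)(e^{iq\cdot h}-1)$, and they are bounded by $CA_q$. The upper bound in Eq.~(\ref{law}) follows from $1-\cos D\le D^2/2$ and $\Pi\le1$. Moreover,
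\be
\overline{|g_z(x)|^2}=\frac2{x^2}\Big(1-\frac{\sin Zx}{Zx}\Big)\asymp\min(Z,|x|^{-1})^2,\label{gbar}
\ee
so the average of $\langle D^2\rangle$ over $z$ and $h$ is at least $cV$.

For the lower bound we must exclude that $\langle D^2\rangle$ comes from a small part of the zone. As in the Paley--Zygmund argument, we do this by bounding a higher moment. The bound rests on the fact that many small divisors in one shell force a shorter vector with an equally small divisor.

Fix $j$. Among the vectors with $0<|q|\le2^{j+2}$ that maximize $t_q$, let $q_j^*$ be a shortest one. Write $\delta=1/t_{q_j^*}$ and $x_j=|q^*_j|/2^{j+2}\le1$. If distinct $q,q'\in B_j$ have $|(q-q')\cdot F|\le\delta$, then $q-q'$ is also a maximizer, so $|q-q'|\ge|q_j^*|$. By packing, any interval of length $\delta$ contains $q\cdot F$ for at most $Cx_j^{-d}$ points of $B_j$. Also $t_q\le\min(1/\delta,|q\cdot F|^{-1})$ on $B_j$. Summing over consecutive intervals, we get for any $r>1$
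\be
\sum_{q\in B_j}t_q^{\,r}\le C_r\,x_j^{-d}\,t_{q_j^*}^{\,r}.\label{count}
\ee
Choose the conjugate exponents $r=4/(2+s)$ and $\rho=4/(2-s)$. Since $\min(1,2^j/L)\le x_j^{-1}\min(1,|q_j^*|/L)$, Eq.~(\ref{count}) yields
\be
\Big(\sum_{q\in B_j}A_q^r\Big)^{1/r}\le Cx_j^\kappa A_{q_j^*},\label{shell}
\ee
where
\[
\kappa=\gamma-1-\frac dr=\frac{3s}2+\frac{(d-2)(2-s)}4>0 .
\]

The Littlewood--Paley inequality~\cite{triebel} states that $\|f\|_\rho^2\le C\sum_j\|f_j\|_\rho^2$ for $2\le\rho<\infty$, where $f_j$ are the smooth dyadic Fourier pieces of a function $f$ of zero mean. Each piece involves a bounded number of shells. We apply the Hausdorff--Young inequality to each piece of $D$ and use Eq.~(\ref{shell}):
\begin{align}
\|D\|_\rho^2&\le C\sum_jx_j^{2\kappa}A_{q_j^*}^2\nonumber\\
&\le C\sum_{q\ne0}A_q^2\sum_{j:\,2^{j+2}\ge|q|}\Big(\frac{|q|}{2^{j+2}}\Big)^{2\kappa}\le CV.
\end{align}
Because $2<\rho<4$, we have $1-\cos x\ge x^2/2-|x|^\rho$ for all real $x$. Equation (\ref{parseval}) now gives $\overline\Pi\ge cV-CV^{\rho/2}$. This proves the lower bound whenever $V\le V_0$, for some $V_0(d,s)>0$. If $V>V_0$, we increase $L$ until $V=V_0$, which is possible since $V$ is continuous in $L$ and tends to zero. This can only decrease $\overline\Pi$, so the original value is at least $cV_0$. Equation (\ref{law}) is proved.

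We return to the criterion (\ref{criterion}). Suppose that $F$ is incommensurate and that $H$ has an eigenmode $\tilde u$. By Eq.~(\ref{prop}), $|\tilde u|$ is invariant under the ergodic flow $k\to k-Fz$, so it is constant. The functions $e^{-im\cdot k}\tilde u$ are then a complete orthogonal set of eigenmodes. Approximating the initial state by finitely many of them, we find $\sup_z\Pi(z,L)\to0$ as $L\to\infty$. But if $\Sigma_0=\infty$, then $V\to\infty$ as $Z\to\infty$ for every $L$, and Eq.~(\ref{law}) gives $\sup_z\Pi(z,L)\ge c$ for every $L$. Hence there is no eigenmode.

{\em Spreading exponents}. Consider $M_p(z)=\sum_n|n|^p|a_n(z)|^2$, and let $\Sigma_p(Z)=\sum_{q\neq0}|q|^{p-2\gamma}t_q^2$. For $p=2$ we have $M_2=\langle|\nabla S_z|^2\rangle$, so $\overline M_2\asymp\Sigma_2(Z)$ by Eq.~(\ref{gbar}). For $0<p<2$, the integral $\int_0^\infty\min(1,x/L)^2L^{p-1}dL$ is a constant times $x^p$. Thus Eq.~(\ref{law}) gives
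\be
\overline M_p\asymp\int_0^\infty\min\{1,V(Z,L)\}\,L^{p-1}dL.\label{Mp}
\ee
In both cases $M_p(z)\le C\Sigma_p(Z)$ for $0\le z\le Z$.

Conversely, if $M_p$ is bounded and $p<2$, the integral in Eq.~(\ref{Mp}) is finite at $Z=\infty$. Then $V(\infty,L_0)\le1$ for some $L_0\ge1$, which implies $V(\infty,L)\le L_0^2$ for all $L$. The minimum can therefore be dropped at the cost of a constant. For $0<p\le2$ we conclude that
\be
\sup_zM_p(z)<\infty\iff\Sigma_p<\infty.\label{bounded}
\ee

Next we compute $\beta_p=\limsup_{Z\to\infty}\ln\overline M_p/\ln Z$. Take $\nu>\omega$ and $N=Z^{1/\nu}$, so that $t_q\le C\min(|q|,N)^\nu$. Since $2\nu\ge d$, Eq.~(\ref{count}) with $r=2$ gives, for large $N$,
\begin{align}
\Sigma_p(Z)&\le C\sum_j2^{j(p-2\gamma+d)}\min(2^j,N)^{2\nu-d}\nonumber\\
&\le CN^{[p+2(\nu-\gamma)]_+}\ln N,
\end{align}
where $[x]_+=\max(x,0)$. A second upper bound follows from Jensen's inequality, $\overline M_p\le\overline M_2^{\,p/2}$.

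For a lower bound take $0<\nu<\omega$ and one of the infinitely many $q$ with $|q\cdot F|\le|q|^{-\nu}$. Set $Z=|q|^\nu$, $b=|q|^{\nu-\gamma}$ and $L=|q|\max(1,b)$. This one vector gives $V\ge\min(1,b)^2$. Since $M_p\ge L^p\Pi$, we get $\overline M_p\ge c|q|^p\min(b^2,b^p)$. Also $\beta_p\ge0$, by Eq.~(\ref{law}) with $L=1$. The bounds meet as $\nu\to\omega$:
\be
\beta_p=\frac1\omega\Big[p+\min\{2(\omega-\gamma),\,p(\omega-\gamma)\}\Big]_+ .\label{beta}
\ee
For $\omega=\infty$, the same lower bound and $M_2\le Cz^2$ give $\beta_p=p$.

There are thus three regimes. For $\omega<d-1+2s$ the mean square displacement is bounded. For $d-1+2s<\omega<d+2s$ the modes are complete, yet it grows along a sequence of times with exponent $\beta_2=2[1-(d-1+2s)/\omega]$. For $\omega>d+2s$ the same exponent holds and the modes are gone.

{\em Commensurate fields}. Let $q$ be a primitive integer vector, and let $\Omega_q$ be the connected set where $q\cdot k\notin2\pi\mathbb Z$. If $q\cdot F=0$, the flow conserves $q\cdot k$, so orbits in $\Omega_q$ stay away from the cusp. On compact subsets of $\Omega_q$ we then have $|\nabla^2S_z|\le Cz$, uniformly in $F\in q^\perp$. The average of $\lambda$ over the closure of an orbit is
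\be
\lambda_F(k)=\sum_{n\in\Lambda_F\setminus\{0\}}K(n)e^{in\cdot k}.
\ee
It is analytic on $\Omega_q$, and it is not constant because $K(q)>0$. Hence $\nabla\lambda_F\ne0$ almost everywhere.

As $z\to\infty$ and $F\to F^*$ within $q^\perp$,
\be
\frac{\nabla S_z(k)}z-\frac1z\int_0^z\nabla\lambda_{F^*}(k-Fy)\,dy\to0\label{average}
\ee
uniformly on compact subsets of $\Omega_q$. Indeed, by Weyl's theorem, the average of $\nabla\lambda(k-F^*y)$ over $0\le y\le T$ is uniformly within $\eta$ of $\nabla\lambda_{F^*}(k)$ once $T$ is large. Inserting this average into the integral for $\nabla S_z$ bounds the difference in Eq.~(\ref{average}) by $C(\eta+T|F-F^*|+T/z)$.

Let $f$ be smooth with compact support in $\Omega_q$, and suppose that $|\nabla S_z|\ge cz$ on this support for large $z$. One integration by parts gives the usual nonstationary phase bound
\be
\big|\big\langle f^*(k)f(k-Fz)e^{iS_z(k)}\big\rangle\big|\le\frac C{1+|z|}.\label{decay}
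\ee
The bracket is the Fourier transform of the spectral measure of $f$. That measure therefore has a square integrable density. By Eq.~(\ref{average}) with $F=F^*$, this applies to every smooth $f$ with compact support in the part of $\Omega_q$ where $\nabla\lambda_F\ne0$. Such functions are dense, so {\em every commensurate field has purely absolutely continuous spectrum}. This completes the proof of Eq.~(\ref{criterion}).

{\em Revivals in two dimensions}. Take $F=F_1(1,\alpha)$ as before, and consider the times
\be
z_j=2\pi Q_j/F_1 .
\ee
We claim that $|g_{z_j}(q\cdot F)|\le4\pi|q|/F_1$. For $q_2=0$ the left side vanishes, and for $|q_2|\ge Q_j$ it is at most $z_j$. In the remaining case, Eq.~(\ref{cf}) gives $|e^{-iz_jq\cdot F}-1|\le2\pi|q|/Q_{j+1}$ and $|q\cdot F|\ge F_1/(2Q_j)$, which proves the claim.

Since $Fz_j\to0$ modulo $2\pi$, each Fourier coefficient of $S_{z_j}$ tends to zero. Also $\sum|q|^2K(q)^2<\infty$. Dominated convergence gives $\|S_{z_j}\|_2\to0$, a mean square version of the Denjoy--Koksma argument~\cite{herman}. By Eq.~(\ref{prop}), for every normalizable initial state,
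\be
\sum_n|a_n(z_j)-a_n(0)|^2\to0 .
\ee
The revival times do not depend on $s$, just like the Bloch period of the chain, and {\em the revivals occur even when there are no localized modes}.

By the Riemann--Lebesgue lemma, revivals exclude an absolutely continuous component. The classification for $d=2$ is therefore complete. The spectrum is absolutely continuous for rational directions. For irrational ones it is pure point if the series (\ref{cf2}) converges, and purely singular continuous if it diverges.

{\em Three and more dimensions}. Singular continuous spectrum is also present for $d\ge3$. The fields with $\Sigma_0=\infty$ form a dense $G_\delta$ set, because $\Sigma_0$ is lower semicontinuous and commensurate fields are dense. The fields without absolutely continuous spectrum have full measure. They too form a $G_\delta$ set, by Simon's theorem for families that are continuous in the strong resolvent sense~\cite{simon}. Thus a Baire generic field has purely singular continuous spectrum.

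However, the revivals can now fail. We will show that {\em for $d\ge3$ and every $0<s<1$, there is a dense set of incommensurate fields with purely absolutely continuous spectrum}. We pass from one rational hyperplane to the next, as in Khintchine's construction of singular vectors~\cite{khintchine} and in Refs.~\cite{yoccoz,fayad}. The task is to keep the spectral measure almost unchanged in total variation, whose norm we write as $\|\cdot\|$. Let $\mu_F$ be the spectral measure of the single-site state.

We first need a continuity property. Let $F\to F^*$ along a subset of $q^\perp$ that contains $F^*$. Let $O\subset\Omega_q$ be open, and suppose that on each compact subset of $O$ we have $|\nabla S_z|\ge cz$, for all large $z$ and all these $F$ near $F^*$. Then
\be
\limsup_{F\to F^*}\|\mu_F-\mu_{F^*}\|\le4\,|O^c|^{1/2},\label{tv}
\ee
where $|O^c|$ is the normalized measure of the complement. To see this, take a smooth $0\le f\le1$ with compact support in $O$. The bound (\ref{decay}) is uniform in $F$, so by dominated convergence and Plancherel's theorem the spectral densities of $f$ converge in $L^2$. They are nonnegative and have equal mass, so they also converge in $L^1$. Replacing $f$ by $1$ changes each measure by at most $2\|1-f\|_2$, which gives Eq.~(\ref{tv}).

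Now fix a field $F^0$ with $\Lambda_{F^0}=\mathbb Zq$, where $|q|$ is large. We move it in four steps.

(i) {\em The averaged band.} We have $\lambda_{F^0}=G_0(\theta)$, where $\theta=q\cdot k$ and $G_0=2\sum_{m\ge1}K(mq)\cos m\theta$. Since $\gamma>3$, the function $|q|^\gamma G_0$ converges in $C^2$, as $|q|\to\infty$, to a positive multiple of $\sum m^{-\gamma}\cos m\theta$. The derivative of this series is
\be
-\frac{\sin\theta}{2\Gamma(\gamma-1)}\int_0^\infty\frac{t^{\gamma-2}\,dt}{\cosh t-\cos\theta},
\ee
whose only zeros are simple ones at $0$ and $\pi$. So, for $|q|$ above a threshold depending on $d$ and $s$, $G_0$ has exactly two critical points, both nondegenerate.

(ii) {\em Adding a second relation.} Because $d\ge3$, there are fields $F^*\in q^\perp$ arbitrarily close to $F^0$ for which $\Lambda_{F^*}$ has rank two. Equations (\ref{average}) and (\ref{tv}), applied at $F^0$ with $O=\{k\in\Omega_q:\nabla\lambda_{F^0}\ne0\}$, show that $\|\mu_{F^*}-\mu_{F^0}\|\to0$ as $F^*\to F^0$.

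Choose a basis $q,q'$ of $\Lambda_{F^*}$ with $|q\cdot q'|\le|q|^2/2$. Every fixed vector outside $\mathbb Zq$ eventually leaves $\Lambda_{F^*}$, so $|q'|\to\infty$. The vector $w$ in the plane of $q,q'$ with $w\cdot q=1$ and $w\cdot q'=0$ stays bounded. Write $\lambda_{F^*}=G(\theta,\theta')$, with $\theta'=q'\cdot k$. Then $\partial_\theta=w\cdot\nabla$, and $G$ is analytic for $\theta'\ne0$.

The third derivatives of $\lambda$ are $O(|k|^{2s-3})$, hence integrable. Averaging over the orbits of $F^*$ is a contraction on $L^1$. It converges to averaging over the orbits of $F^0$ on trigonometric polynomials, and therefore on all of $L^1$. It follows that
\be
\iint|\partial_\theta^3(G-G_0)|\,d\theta\,d\theta'\to0 .
\ee
By periodicity, the inner integral controls the first two $\theta$ derivatives of $G-G_0$ uniformly. Call $\theta'\ne0$ {\em good} if $G(\cdot,\theta')$ has exactly two critical points and
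\[
v=\int_0^{2\pi}\partial_{\theta'}G\,d\theta\ne0 .
\]
As a function of $\theta'$, $v$ is analytic and not identically zero, since $K(q')>0$. By step (i), the measure of the $\theta'$ that are not good tends to zero as $F^*\to F^0$.

(iii) {\em Releasing the first relation.} Fix $F^*$ and take $F=F^*+\epsilon w\in q'^\perp$, with $\epsilon\ge0$. The flow conserves $\theta'$ and moves $\theta$ at the rate $\epsilon$. By Eq.~(\ref{average}), $\nabla S_z/z$ is asymptotic to $W_1q+W_2q'$, where $W=(W_1,W_2)$ is
\be
W=\frac1\tau\int_0^\tau(\partial_\theta G,\partial_{\theta'}G)(\theta-y,\theta')\,dy,\quad\tau=\epsilon z .
\ee
This extends continuously to $0\le\tau\le\infty$. Let $O$ be the set of $k\in\Omega_{q'}$ where $W\ne0$ for all such $\tau$. By compactness, $O$ is open and satisfies the hypothesis of Eq.~(\ref{tv}).

We claim that, for a good $\theta'$, only countably many $\theta$ lie outside $O$. At $\tau=\infty$, $W=(0,v/2\pi)\ne0$. At $\tau=0$, $W$ can vanish only at the two critical points. For $0<\tau<\infty$, we have $\tau W=X(\theta)-X(\theta-\tau)$, where
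\[
X(\theta)=\Big(G(\theta,\theta'),\ \int_0^\theta\partial_{\theta'}G(y,\theta')\,dy\Big).
\]
A zero of $W$ is thus a self-intersection of this plane curve.

Between consecutive critical points, the curve is an analytic graph over its first coordinate $\xi$, which runs between $\min G$ and $\max G$. The rising arcs are $Y_+(\xi)+lv$ and the falling arcs are $Y_-(\xi)+lv$, with $l\in\mathbb Z$. Two arcs of the same kind never meet, since $v\ne0$. For a rising arc and the falling arc that follows it, $Y_--Y_+$ tends to $0$ at $\max G$ and to $v$ at $\min G$. This analytic function is not constant, so it takes values in $v\mathbb Z$ at only countably many $\xi$. The claim follows.

Thus $|O^c|$ is at most the normalized measure of the $\theta'$ that are not good. By Eq.~(\ref{tv}), $\|\mu_F-\mu_{F^0}\|$ is as small as we wish if we take first $F^*$ close to $F^0$ and then $\epsilon$ small. For all but countably many $\epsilon$, $\Lambda_F=\mathbb Zq'$. So $F$ is of the same kind as $F^0$, with a longer relation.

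(iv) {\em Iteration.} Admissible starting fields $F^0$ are dense. From any of them we obtain fields $F^j$ with $\Lambda_{F^j}=\mathbb Zq^{(j)}$, $|q^{(j)}|\to\infty$ and $\|\mu_{F^{j+1}}-\mu_{F^j}\|\le2^{-j}$. At stage $j$, $n\cdot F^j\ne0$ for the finitely many $n$ with $0<|n|<|q^{(j)}|$. We make all later displacements so small that these inequalities persist in the limit $F^\infty$. Then $F^\infty$ is incommensurate, and it can be taken arbitrarily close to $F^0$.

The measures $\mu_{F^j}$ are absolutely continuous and converge in total variation. Their limit is $\mu_{F^\infty}$, since $\langle e^{iS_z}\rangle$ is continuous in $F$. Hence $\mu_{F^\infty}$ is absolutely continuous. The spectral measure of any other site $n$ is its translate by $n\cdot F^\infty$, so the whole spectrum is absolutely continuous. For these fields, the overlap of any state with its initial value tends to zero.

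{\em Conclusions}. We have determined exactly which constant fields localize the modes of a fractional lattice, in any dimension. The answer is the convergence of a single series, and the ladder of the fractional chain is its one-dimensional case. For $d\ge2$ the answer depends on the arithmetic of the field direction and on $s$, but not on the field strength. The set of localizing directions has full measure, but it shrinks as $s$ decreases. The spreading obeys the two-sided law (\ref{law}), which gives the boundedness criterion (\ref{bounded}) and the exponents (\ref{beta}).

The $s$-independent period of the chain survives in two dimensions as a sequence of revivals. For $d\ge3$ the revivals can be lost, and all three spectral types occur for incommensurate fields. We have not found a criterion that separates the two continuous types for $d\ge3$, and we have not treated Kerr nonlinearity.

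Although the directions without modes have measure zero, Eq.~(\ref{law}) is uniform in the field, so it also describes nearly commensurate directions over finite times. Its proof uses only the symmetry of $K$ and Eq.~(\ref{kernel}). It therefore applies to an isotropic $1/r^3$ coupling in a plane, which corresponds to $d=2$ and $s=1/2$. This suggests tilted planar arrays with dipolar exchange as a setting in which to look for these effects.

\end{document}
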